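\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\rth}{\rho_{\mathrm{th}}}

\title{A short proof of the lower bound for the free energy of the
two-dimensional dilute Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deuchert, Mayer and Seiringer showed that a repulsive interaction with
scattering length $a$ raises the free energy density of a dilute
two-dimensional Bose gas by at least
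$4\pi\rho^2|\ln a^2\rho|^{-1}(2-[1-\bc/\beta]_+^2)$ to leading order, where
$1/\bc$ is the Berezinskii--Kosterlitz--Thouless temperature. We give a short
proof of this theorem, for the same potentials, with the same error bound, and
uniformly in $\beta\rho\gtrsim1$. After a Dyson Lemma, the Golden--Thompson
inequality turns the partition function into a Gaussian integral. Gaussian
concentration then reduces this integral to an explicit computation in one
complex variable.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

The thermodynamics of a dilute Bose gas depends on the interaction, to leading
order, only through the scattering length $a$. At density $\rho$ and zero
temperature, the energy density in three dimensions is asymptotically
$4\pi a\rho^2$, by the bounds of Dyson \cite{Dyson} and of Lieb and Yngvason
\cite{LY98}. In two dimensions it is $4\pi\rho^2/|\ln a^2\rho|$, as predicted
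by Schick \cite{Schick} and proved in \cite{LY01}. The next terms of the
two-dimensional expansion were established in \cite{FGJMO}.

At positive temperature, exchange doubles the interaction energy of thermally
excited particles. The resulting formula for the free energy in three
dimensions is due to Seiringer \cite{Sei08} (lower bound) and Yin \cite{Yin}
(upper bound, see also \cite{BBCD}). In two dimensions, the free energy density
at inverse temperature $\beta$ is
\begin{equation}\label{eq:asymptotics}
f(\beta,\rho)=f_0(\beta,\rho)+\frac{4\pi\rho^2}{|\ln a^2\rho|}
\left(2-\left[1-\frac{\bc}{\beta}\right]_+^2\right)(1+o(1)),
\qquad \bc=\frac{\ln|\ln a^2\rho|}{4\pi\rho},
\end{equation}
where $f_0$ refers to the ideal gas and $[t]_+=\max\{t,0\}$. The lower bound in
\eqref{eq:asymptotics} was proved by Deuchert, Mayer and Seiringer \cite{DMS},
and the upper bound by Mayer and Seiringer \cite{MS}. Haberberger and Junge
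\cite{HJ} recently sharpened the upper bound at low temperatures.

The only proof of the lower bound that we know of is the one in \cite{DMS},
which follows \cite{Sei08}. It replaces the low momentum modes by complex
numbers and derives a priori bounds on a relative entropy. It then localizes
this entropy in space by the method of \cite{Sei06}, and treats homogeneous and
inhomogeneous condensates separately. The lowest temperatures require a second
argument, based on \cite{LY01}.

Here we prove the same theorem without any of these steps. The interacting
Gibbs state is never compared with that of the ideal gas, and the only
structural property of it that we use is translation invariance. Apart from
the Poincar\'e and Sobolev inequalities and the Gibbs variational principle, we
rely on two textbook inequalities, which are stated at the beginning of
Section~\ref{sec:proof}.

\subsection{The model}

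Let $\Lambda$ be the flat torus of side length $L$, with distance function $d$.
The energy of $N$ bosons is
\begin{equation}
H_N=-\sum_{j=1}^N\Delta_j+\sum_{i<j}v(d(x_i,x_j)),
\end{equation}
defined as a quadratic form on the space $\mathcal H_N$ of symmetric functions
in $L^2(\Lambda^N)$. The potential $v:[0,\infty)\to[0,\infty]$ is only assumed
to be measurable, so hard disks are included. As usual, $\e^{-\beta H_N}$ is
set to zero on the orthogonal complement of the form domain. We write
$Z_N=\Tr_{\mathcal H_N}\e^{-\beta H_N}$ and study
\begin{equation}
f(\beta,\rho)=-\lim_{L\to\infty,\ N=\rho L^2}\frac{\ln Z_N}{\beta L^2}.
\end{equation}
See \cite{Ruelle} for the existence of the limit. Our estimates apply to the
limit inferior in any case.

\subsection{The ideal Bose gas}

For $v=0$ one has
\begin{equation}\label{eq:f0}
f_0(\beta,\rho)=\max_{\mu\le0}\left\{\mu\rho+\frac1{4\pi^2\beta}
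\int_{\Rr^2}\ln\left(1-\e^{-\beta(p^2-\mu)}\right)\de p\right\}.
\end{equation}
Since
\begin{equation}\label{eq:density}
\frac1{4\pi^2}\int_{\Rr^2}\frac{\de p}{\e^{\beta(p^2+\nu)}-1}
=-\frac{\ln(1-\e^{-\beta\nu})}{4\pi\beta}\qquad(\nu>0),
\end{equation}
the maximum is attained at $\mu_0=\beta^{-1}\ln(1-\e^{-4\pi\beta\rho})<0$.
Taking $\mu=0$ in \eqref{eq:f0} gives the first inequality in
\begin{equation}\label{eq:f0bounds}
-\frac{\pi}{24\beta^2}\le f_0(\beta,\rho)\le0 .
\end{equation}

\subsection{Scattering length}

Let $B_R$ be a disk of radius $R$ about the origin. If $v$ vanishes beyond some
radius $R_0<R$, its scattering length $a$ is determined by
\begin{equation}\label{eq:scattering}
\frac{2\pi}{\ln(R/a)}=\inf\left\{\int_{B_R}|\nabla u|^2+\frac v2|u|^2\ :\
u\in H^1(B_R),\ u=1\text{ on }\partial B_R\right\},
\end{equation}
and does not depend on $R$, see \cite[Appendix~A]{LY01}. For general $v$, one
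defines $a$ as the increasing limit of the scattering lengths of
$v\one_{[0,R_0]}$ as $R_0\to\infty$.

We assume $0<a<\infty$ and fix a radius $R_0$ for which $v\one_{[0,R_0]}$ has
scattering length at least $a/2$. If $v$ has finite range, the range is such a
radius. We shall not need any property of the minimizer in
\eqref{eq:scattering}.

\subsection{Main theorem}

Throughout the paper we abbreviate
\begin{equation}
\sigma=|\ln a^2\rho|,\qquad g=\frac{4\pi}{\sigma},
\qquad\text{so that}\qquad\bc=\frac{\ln\sigma}{4\pi\rho}.
\end{equation}

\begin{thm}[Lower bound on the free energy \cite{DMS}]\label{thm:main}
For every $c_0>0$ there are constants $C$ and $\sigma_0$, depending only on
$c_0$, with the following property. Let $v\ge0$ have finite scattering length
$a>0$, and let $R_0$ be as above. If $a^2\rho\le\e^{-\sigma_0}$,
$R_0^2\rho<\sigma^{-2}$ and $\beta\rho\ge c_0$, then
\begin{equation}\label{eq:main}
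f(\beta,\rho)\ge f_0(\beta,\rho)+\frac{4\pi\rho^2}{\sigma}
\left(2-\left[1-\frac{\bc}{\beta}\right]_+^2\right)
\left(1-C\,\frac{\ln\ln\sigma}{\ln\sigma}\right).
\end{equation}
\end{thm}

\subsubsection*{Remarks}

\begin{enumerate}
\item Since $R_0^2\rho=(R_0/a)^2\e^{-\sigma}$, the condition on $R_0$ holds for
any given potential once $a^2\rho$ is small. Theorem~\ref{thm:main} is
therefore the full statement of \cite[Theorem~1]{DMS}, including hard cores
and potentials of infinite range. The potential enters only through $a$ and
$R_0$.

\item As in \cite{DMS}, the proof gives better rates away from $\bc$. They come
from other choices of the integer $k$ in \eqref{eq:final} below. If
$\beta\le(1-\delta)\bc$ with $0<\delta<1$ fixed, then
$k=\lfloor\sigma^{\delta/20}\rfloor$ gives a relative error of order
$\sigma^{-\delta/20}$. If $\beta\ge\bc$, then $k=\lfloor\sigma^{1/20}\rfloor$
gives one of order $\sigma^{-1/20}+(\beta\rho)^{-1}\ln\sigma$. We have not
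optimized the exponents, and we do not recover the rate $\sigma^{-1/5}$
obtained in \cite{DMS,LY01} at and near zero temperature.
\end{enumerate}

\subsubsection*{The proof strategy}

We divide the torus into cells that are slightly smaller than the mean particle
distance. No boundary conditions are imposed on them. The proof has three steps.

First, we spend kinetic energy at high momenta to replace $v$ by a weak
interaction that acts only within cells. This idea goes back to Dyson
\cite{Dyson}, and the restriction to high momenta to Lieb, Seiringer and
Solovej \cite{LSS}. In our version each particle scatters off a single
particle per cell, chosen at random. The resulting energy of a cell grows
linearly with its occupation, as in the cell method of \cite{LY98}.

Second, the new interaction is so weak that the Golden--Thompson inequality
separates it from the kinetic energy at no cost to leading order. What remains
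is an expectation in an ideal gas. By the representation of Glauber and
Sudarshan \cite{Glauber,Sudarshan}, the ideal gas is a mixture of coherent
states indexed by a Gaussian field $\phi$. For fixed $\phi$ the cells are
exactly independent, and each can be estimated by hand.

Third, we write $\phi=\Phi+\chi$, where $\chi$ is the field of an ideal gas
with chemical potential $-\nu\le\mu_0$. We freeze $\Phi$, which plays the part
of the condensate, and our bound holds for every value of it. Gaussian
concentration moves the average over $\chi$ into the exponent, with a relative
error $g\rho/\nu$ up to logarithms, uniformly in the volume. We can therefore
take $\nu$ almost as small as $g\rho$. By \eqref{eq:density}, the density of
$\chi$ is then close to $\rho\min\{1,\bc/\beta\}$. This is how $\bc$ appears.

The separation into an arbitrary coherent part and a thermal part is the
mechanism behind the exchange term in \cite{Sei08,DMS}, where it is implemented
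by a $c$-number substitution. Liang \cite{Liang1,Liang2} has combined the
Golden--Thompson inequality with the coherent state representation of the free
gas to derive classical field theories from Bose gases. Dimension-free Gaussian
inequalities are also a known tool in Euclidean field theory, see for instance
\cite{DS}. Our contribution is to use these tools in place of the localization
of relative entropy, together with a cell interaction for which they apply.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on
$c_0$. We always assume that $\sigma$ is large, depending only on $c_0$, and
that $L$ is large, depending on all other parameters. We use the following two
results.

\emph{Golden--Thompson inequality} \cite[Chapter~8]{Simon}. If $X$ and $Y$ are
self-adjoint, $\e^{-X}$ is trace class and $Y$ is bounded, then
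\begin{equation}\label{eq:GT}
\Tr\e^{-X-Y}\le\Tr\e^{-X}\e^{-Y}.
\end{equation}

\emph{Gaussian concentration} \cite[Theorem~5.5]{BLM}. If $\zeta$ is a centered
Gaussian vector in $\Rr^n$ whose covariance matrix has norm at most $b$, and
$G:\Rr^n\to\Rr$ has Lipschitz constant $K$, then
\begin{equation}\label{eq:conc}
\ln\Ee\,\e^{G(\zeta)}\le\Ee\,G(\zeta)+\tfrac12\,bK^2 .
\end{equation}
(The cited theorem treats standard Gaussian vectors. The form above follows by
a linear change of variables.)

\subsection{Cells and parameters}

Until Subsection~\ref{sec:uniform} we assume $c_0\le\beta\rho\le\sigma^{2/3}$.
There is one free parameter, an integer $k$ with
$\ln\sigma\le k\le\sigma^{1/20}$. We put $\epsilon=1/k$ and define three
lengths by
\begin{equation}
\rho s^2=\epsilon^3,\qquad\ell=\epsilon s,\qquad\rho r^2=\sigma^{-2}.
\end{equation}
They satisfy
\begin{equation}\label{eq:small}
R_0<r\le\sqrt g\,\ell,\qquad\ln\frac{2\ell}r\le\ln2\sigma,\qquad
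\frac{2\beta g}{\ell^2}\le8\pi\sigma^{-1/12}\le\epsilon .
\end{equation}

Place $J=\lfloor L/s\rfloor^2$ disjoint squares $D$ of side length $s$ in
$\Lambda$. We call them \emph{cells}, and divide each into $k^2$ \emph{boxes}
of side length $\ell$. Removing the two outermost layers of boxes from a cell
leaves its \emph{core} $Q$, of area $|Q|=(1-4\epsilon)^2s^2\ge s^2/2$. The
cores cover the fraction
\begin{equation}
\vartheta=J|Q|/L^2\le1
\end{equation}
of the torus, and $\vartheta\to(1-4\epsilon)^2$ as $L\to\infty$. For $y$ in a
core we denote by $\square_y$ the box containing $y$, and we write $x\sim y$ if
$x\in\square_y$. The disk of radius $2\ell$ about $y$ contains $\square_y$ and
lies within the cell of $y$.

Finally, we set
\begin{equation}\label{eq:numu}
\nu=\max\{-\mu_0,\ g\rho k^{10}\},\qquad
\rth=-\frac{\ln(1-\e^{-\beta\nu})}{4\pi\beta},\qquad
\mu=2g(\rho+\rth).
\end{equation}
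Since $\nu\ge-\mu_0$, we have $0<\rth\le\rho$, and hence $\mu\le4g\rho$.

\subsection{Dyson Lemma}

In the next lemma, $p=-i\nabla$ denotes the momentum operator.

\begin{lem}\label{lem:dyson}
Let $Y$ be a subset of the union of the cores with at most one point in each
core. Then, as quadratic forms on $L^2(\Lambda)$,
\begin{equation}\label{eq:dyson}
-\Delta+\frac12\sum_{y\in Y}v(d(x,y))\ \ge\
h_1(p)+\frac{(1-4\epsilon)g}{\ell^2}\sum_{y\in Y}\one(x\sim y),
\end{equation}
where $h_1(p)=(1-C\epsilon g)p^2$ for $|p|\le1/s$ and $h_1(p)=\epsilon p^2$ for
$|p|>1/s$.
\end{lem}

\begin{proof}
Split $\psi\in H^1(\Lambda)$ into $\psi_<+\psi_>$, where $\psi_<$ consists of
the Fourier modes with $|p|\le1/s$. For $y\in Y$ in the cell $D$, put
\[
E_y^2=\int_D|\nabla\psi_>|^2+\tfrac12v(d(x,y))|\psi|^2,\qquad
M_y=\sup_D|\nabla\psi_<|.
\]
Take $y$ as the origin, and let $\langle u\rangle_R$ be the mean of $u$ over
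$\partial B_R$.

Averaging $\psi$ over angles does not increase the functional in
\eqref{eq:scattering}. We apply that formula to $v\one_{[0,R_0]}$ with $R=r$.
Since $\ln(2r/a)\le\sigma/2$, this gives
\begin{equation}\label{eq:d1}
\sqrt g\,|\langle\psi\rangle_r|
\le\left(\int_{B_r}|\nabla\psi|^2+\frac v2|\psi|^2\right)^{1/2}
\le E_y+\sqrt\pi\,rM_y .
\end{equation}

Next we compare $\psi$ on $\square_y$ with $\langle\psi\rangle_r$. On this box,
$|\psi_<-\langle\psi_<\rangle_r|\le3\ell M_y$. For $\psi_>$ we use the
Poincar\'e inequality on $B_{2\ell}$, and the Cauchy--Schwarz inequality in the
radial variable:
\[
\|\psi_>-\langle\psi_>\rangle_{2\ell}\|_{L^2(B_{2\ell})}\le C\ell E_y,\qquad
|\langle\psi_>\rangle_{2\ell}-\langle\psi_>\rangle_r|^2
\le\frac{\ln(2\ell/r)}{2\pi}E_y^2 .
\]
Together with \eqref{eq:d1} and \eqref{eq:small}, these bounds yield
\[
\frac{\sqrt g}{\ell}\|\psi\|_{L^2(\square_y)}
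\le\left(1+C\sqrt{g\ln\sigma}\right)E_y+C\sqrt g\,\ell M_y
\le(1+\epsilon)E_y+C\sqrt g\,\ell M_y .
\]
We square this, using $(b_1+b_2)^2\le(1+\epsilon)b_1^2+2\epsilon^{-1}b_2^2$.
Since $(1-4\epsilon)(1+\epsilon)^3\le1-\epsilon$ and $\ell=\epsilon s$, we get
\begin{equation}\label{eq:d2}
\frac{(1-4\epsilon)g}{\ell^2}\int_{\square_y}|\psi|^2
\le(1-\epsilon)E_y^2+C\epsilon g\,s^2M_y^2 .
\end{equation}

The points of $Y$ lie in different cells. The embedding
$H^2(D)\subset L^\infty(D)$ and the momentum cutoff therefore imply
\[
\sum_{y\in Y}s^2M_y^2\le C\sum_{j=0}^2s^{2j}\|\nabla^{j+1}\psi_<\|^2
\le C\|\nabla\psi_<\|^2 .
\]
Summing \eqref{eq:d2} over $Y$ and using
$\|\nabla\psi\|^2=\|\nabla\psi_<\|^2+\|\nabla\psi_>\|^2$ proves
\eqref{eq:dyson}.
\end{proof}

Write $H_N=\sum_j\big(-\Delta_j+\frac12\sum_{i\ne j}v(d(x_i,x_j))\big)$, and
apply the lemma to the $j$-th term with the other particles held fixed. To form
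$Y$, we pick one of these particles from each core that contains any, and we
drop the interaction with the rest. Averaging uniformly over all such choices
gives
\begin{equation}\label{eq:manybody}
H_N\ge\sum_{j=1}^Nh_1(p_j)+\sum_QW_Q .
\end{equation}
Here $W_Q$ depends only on the particles in $Q$. It vanishes if there are fewer
than two of them. If they are $x_1,\dots,x_n$ with $n\ge2$, then
\begin{equation}\label{eq:W}
W_Q=\frac{(1-4\epsilon)g}{\ell^2}\,\frac1{n-1}\sum_{i\ne j}\one(x_i\sim x_j),
\end{equation}
where the sum runs over ordered pairs.

\subsection{Fock space}

Before releasing the particle number, we introduce the chemical potential $\mu$
in each core. Let $\mathcal F$ be the bosonic Fock space over $L^2(\Lambda)$.
For $p\in(2\pi/L)\Zz^2$, let $a_p^\dagger$ create the normalized plane wave
$|p\rangle$. Let $u_Q=|Q|^{-1/2}\one_Q$, and let
$\mathfrak n_Q=a^\dagger(u_Q)a(u_Q)$ count the particles in this mode. We have
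$|\langle u_Q|p\rangle|^2=L^{-2}|Q|^{-1}\iint_{Q\times Q}\cos(p\cdot(x-y))
\de x\de y$, and thus
\begin{equation}\label{eq:overlap}
\frac{|Q|}{L^2}(1-s^2p^2)\le|\langle u_Q|p\rangle|^2\le\frac{|Q|}{L^2}.
\end{equation}

We may assume $Z_N>0$. The Gibbs state $\Gamma=\e^{-\beta H_N}/Z_N$ is
translation invariant, so its one-particle density matrix is diagonal in $p$.
Hence \eqref{eq:overlap} gives
\begin{equation}\label{eq:number}
\mu\sum_Q\Tr[\mathfrak n_Q\Gamma]\ge
\mu\vartheta N-\mu s^2\sum_pp^2\Tr[a_p^\dagger a_p\Gamma].
\end{equation}
Since $\mu s^2\le4g\epsilon^3$, the last term can be absorbed in the kinetic
energy. After enlarging $C$, we have $h_1(p)-\mu s^2p^2\ge h(p)$ with
\begin{equation}\label{eq:h}
h(p)=\begin{cases}(1-C\epsilon g)p^2&\text{if }|p|\le1/s,\\
\epsilon p^2/2&\text{if }|p|>1/s.\end{cases}
\end{equation}

The space $\mathcal F$ is the tensor product of the Fock spaces over the cores
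and over their complement. On the factor belonging to $Q$ we define an operator
$w_Q$ by its action in the sector with $n$ particles:
\begin{equation}\label{eq:w}
w_Q=\begin{cases}0&\text{if }n=0,\\
-\mu|u_Q\rangle\langle u_Q|&\text{if }n=1,\\
W_Q-\mu n&\text{if }n\ge2.\end{cases}
\end{equation}
Then $w_Q\le W_Q-\mu\mathfrak n_Q$, because $\mathfrak n_Q\le n$. Put
$\mathbb T=\sum_ph(p)a_p^\dagger a_p$ and $\mathbb W=\sum_Qw_Q$. Both operators
conserve the particle number, and $\mathbb W$ is bounded on each sector. By
\eqref{eq:manybody} and \eqref{eq:number},
\[
\Tr[H_N\Gamma]\ge\mu\vartheta N+\Tr[(\mathbb T+\mathbb W)\Gamma].
\]
Subtracting $\beta^{-1}$ times the entropy of $\Gamma$ from both sides, and
using the Gibbs variational principle and \eqref{eq:GT}, we find
\[
Z_N\le\e^{-\beta\mu\vartheta N}
\Tr_{\mathcal H_N}\e^{-\beta(\mathbb T+\mathbb W)}
\le\e^{-\beta\mu\vartheta N}
\Tr_{\mathcal H_N}\e^{-\beta\mathbb T}\e^{-\beta\mathbb W}.
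\]
Now insert the chemical potential $\mu_0$ and add the nonnegative contributions
of all other sectors. The result is
\begin{equation}\label{eq:Z}
Z_N\le\e^{-\beta(\mu\vartheta+\mu_0)N}\,Z^{(0)}\,
\Tr_{\mathcal F}\big[\Gamma_0\,\e^{-\beta\mathbb W}\big],\qquad
Z^{(0)}=\prod_p\frac1{1-\e^{-\beta(h(p)-\mu_0)}},
\end{equation}
where
$\Gamma_0=\exp\big(-\beta\sum_p(h(p)-\mu_0)a_p^\dagger a_p\big)/Z^{(0)}$.

\subsection{Coherent states}

For a one-particle function $\phi$, let
$|\Omega(\phi)\rangle=\e^{-\|\phi\|^2/2}\bigoplus_n\phi^{\otimes n}/\sqrt{n!}$
be the corresponding coherent state. Let $\phi=\sum_p\phi_p|p\rangle$ be random,
with independent, centered, rotation invariant complex Gaussian coefficients of
variance
\[
\Ee|\phi_p|^2=\gamma(p)=\frac1{\e^{\beta(h(p)-\mu_0)}-1}.
\]
Since $\sum_p\gamma(p)<\infty$, almost surely $\phi\in L^2(\Lambda)$. The
Glauber--Sudarshan representation states that
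\[
\Gamma_0=\Ee\,|\Omega(\phi)\rangle\langle\Omega(\phi)| .
\]
Indeed, both sides are diagonal in the occupation numbers $n_p$, with entries
$\prod_p\gamma(p)^{n_p}(1+\gamma(p))^{-n_p-1}$. Coherent states factorize over
disjoint regions, and so does $\e^{-\beta\mathbb W}$. Therefore
\begin{equation}\label{eq:product}
\Tr_{\mathcal F}\big[\Gamma_0\,\e^{-\beta\mathbb W}\big]=\Ee\prod_QI_Q(\phi),
\qquad
I_Q(\phi)=\langle\Omega(\one_Q\phi)|\e^{-\beta w_Q}|\Omega(\one_Q\phi)\rangle .
\end{equation}
All terms are nonnegative, so the sum over sectors may be exchanged with the
expectation.

\subsection{Interaction energy, part I}

We first estimate a single core for fixed $\phi$. Define
\begin{equation}
\alpha=\frac{2\beta g}{|Q|},\qquad A=(1-7\epsilon)\alpha,\qquad
\kappa=\frac{\e^{\beta\mu}-1}{A}.
\end{equation}
By \eqref{eq:small} and \eqref{eq:numu}, we have $\alpha\le\epsilon$ and
$\beta\mu=\alpha|Q|(\rho+\rth)\le2\epsilon^3\alpha$. In particular,
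\begin{equation}\label{eq:kappa}
\kappa=|Q|\big(\rho+\rth+O(\epsilon\rho)\big)=O(\epsilon^3).
\end{equation}

\begin{lem}\label{lem:cell}
Let $F(z)=\big(1+(1+\kappa)|z|^2\big)\e^{-|z|^2}$ for $z\in\Cc$. For every
$\phi\in L^2(\Lambda)$,
\begin{equation}
I_Q(\phi)\le\exp\Big(A\big[F(\langle u_Q|\phi\rangle)-1\big]\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $m=\int_Q|\phi|^2$ and $m_0=|\langle u_Q|\phi\rangle|^2\le m$. We may
assume $m>0$. In the state $\Omega(\one_Q\phi)$ the particle number $n$ is
Poisson distributed with mean $m$. Given $n$, the positions are independent
with density $|\phi|^2/m$ on $Q$. We write $\Ee_n$ for the expectation over
these positions.

Let $n\ge2$. Following Hoeffding \cite[Section~5]{Hoeffding}, we compare
\eqref{eq:W} with an average of sums over disjoint pairs. With
$\lambda=2(1-4\epsilon)\beta g/\ell^2\le\epsilon$,
\[
\beta W_Q=\frac{\lambda n}2\,\frac1{n!}\sum_{\pi\in S_n}
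\one(x_{\pi(1)}\sim x_{\pi(2)})
\ge\frac1{n!}\sum_{\pi\in S_n}\lambda\sum_{j=1}^{\lfloor n/2\rfloor}
\one(x_{\pi(2j-1)}\sim x_{\pi(2j)}).
\]
The core consists of $|Q|/\ell^2$ boxes. By the Cauchy--Schwarz inequality, two
independent positions fall into the same box with probability
$q\ge\ell^2/|Q|$. Jensen's inequality for the average over $\pi$, and the
independence of disjoint pairs, give
\[
\Ee_n\e^{-\beta W_Q}\le\big(1-q(1-\e^{-\lambda})\big)^{\lfloor n/2\rfloor}
\le\e^{-(1-5\epsilon)\alpha\lfloor n/2\rfloor}.
\]
Moreover, $n\le3\lfloor n/2\rfloor$ implies
$\beta\mu n\le\epsilon\alpha\lfloor n/2\rfloor$. Hence, for all $n\ge2$,
\[
\Ee_n\e^{-\beta w_Q}\le\e^{-(1-6\epsilon)\alpha}\le1-A .
\]

By \eqref{eq:w}, the sectors $n=0$ and $n=1$ together contribute
$\e^{-m}(1+m+A\kappa m_0)$ to $I_Q(\phi)$. The other sectors have total
probability $1-(1+m)\e^{-m}$. Adding up, we obtain
\[
I_Q(\phi)\le1+A\big[(1+m+\kappa m_0)\e^{-m}-1\big].
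\]
For fixed $m_0$ the right side decreases in $m$, so we may replace $m$ by
$m_0$. The claim follows from $1+x\le\e^x$.
\end{proof}

\subsection{Interaction energy, part II}

We now average over $\phi$.

\begin{lem}\label{lem:gauss}
For $L$ large enough,
\begin{equation}
\frac1{\beta L^2}\ln\Ee\prod_QI_Q(\phi)\le g(\rho^2+\rth^2)+C\epsilon g\rho^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma_\nu(p)=(\e^{\beta(p^2+\nu)}-1)^{-1}\le1/(\beta\nu)$. Since
$h(p)\le p^2$ and $-\mu_0\le\nu$, we have $\gamma_\nu\le\gamma$. We can thus
realize $\phi$ as $\Phi+\chi$, with independent Gaussian fields whose Fourier
coefficients have variances $\gamma-\gamma_\nu$ and $\gamma_\nu$, respectively.
Fix $\Phi$, and put $z_Q=\langle u_Q|\Phi\rangle$ and
$\zeta_Q=\langle u_Q|\chi\rangle$.

The $u_Q$ are orthonormal, so the covariance of the Gaussian vector
$(\zeta_Q)_Q\in\Cc^J\cong\Rr^{2J}$ has norm at most $1/(\beta\nu)$. The radial
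derivative of $F$ is $2|z|\big(\kappa-(1+\kappa)|z|^2\big)\e^{-|z|^2}$, which
is at most $2$ in absolute value. Hence $A\sum_Q[F(z_Q+\zeta_Q)-1]$ has
Lipschitz constant at most $2A\sqrt J$ as a function of $(\zeta_Q)_Q$.
Lemma~\ref{lem:cell} and \eqref{eq:conc} give
\begin{equation}\label{eq:afterconc}
\ln\Ee_\chi\prod_QI_Q(\Phi+\chi)\le
A\sum_Q\big[\Ee F(z_Q+\zeta_Q)-1\big]+\frac{2A^2J}{\beta\nu}.
\end{equation}

Each $\zeta_Q$ is a rotation invariant complex Gaussian variable with variance
$t=\sum_p\gamma_\nu(p)|\langle u_Q|p\rangle|^2$. We have
$s^2\int p^2\gamma_\nu(p)\de p\le Cs^2\beta^{-2}\le C\epsilon^3\rho$. For large
$L$, it therefore follows from \eqref{eq:overlap} and \eqref{eq:density} that
\begin{equation}\label{eq:t}
t=|Q|\big(\rth+O(\epsilon\rho)\big).
\end{equation}
The Gaussian integral
\[
\Ee\,\e^{-x|z+\zeta_Q|^2}=\frac1{1+xt}\exp\left(-\frac{x|z|^2}{1+xt}\right)
\]
and its derivative in $x$, both taken at $x=1$, give
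\[
\Ee F(z+\zeta_Q)=\frac{1+\kappa}{(1+t)^2}
\left(\frac{1+t}{1+\kappa}+t+\eta\right)\e^{-\eta},
\qquad\eta=\frac{|z|^2}{1+t}.
\]
We apply $X\le\e^{X-1}$ to the expression in parentheses. This removes the
dependence on $z$:
\begin{equation}\label{eq:onemode}
\Ee F(z+\zeta_Q)\le\frac{1+\kappa}{(1+t)^2}
\exp\left(t+\frac{t-\kappa}{1+\kappa}\right)
=1+\frac{(\kappa-t)^2+t^2}2+O(\kappa^3+t^3).
\end{equation}
By \eqref{eq:kappa}, \eqref{eq:t} and $\rho|Q|\le\epsilon^3$, the right side is
at most $1+\frac12|Q|^2(\rho^2+\rth^2+C\epsilon\rho^2)$.

Insert this into \eqref{eq:afterconc}, and use $A\le2\beta g/|Q|$ and
$J\le L^2/|Q|$. We arrive at
\[
\frac1{\beta L^2}\ln\Ee_\chi\prod_QI_Q(\Phi+\chi)\le
g\big(\rho^2+\rth^2+C\epsilon\rho^2\big)+\frac{8g^2}{|Q|^3\nu}.
\]
The last term is at most $64\epsilon g\rho^2$, because
$|Q|\ge\epsilon^3/(2\rho)$ and $\nu\ge g\rho\epsilon^{-10}$. Since the bound
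holds for every $\Phi$, it persists when we average over $\Phi$.
\end{proof}

\subsection{Final lower bound}

It remains to evaluate $Z^{(0)}$. Since $\mu_0<0$, the Riemann sums converge,
and
\[
-\lim_{L\to\infty}\frac{\ln Z^{(0)}}{\beta L^2}
=\frac1{4\pi^2\beta}\int_{\Rr^2}\ln\left(1-\e^{-\beta(h(p)-\mu_0)}\right)\de p .
\]
The integrand is negative. We extend the part $|p|\le1/s$ to all of $\Rr^2$ and
rescale $p$, and we drop $\mu_0$ in the part $|p|>1/s$. The integral is then
bounded below by
\[
\frac1{1-C\epsilon g}\int_{\Rr^2}\ln\left(1-\e^{-\beta(p^2-\mu_0)}\right)\de p
+\frac{2\pi k}{\beta}\int_{\beta\rho k^2/2}^\infty\ln(1-\e^{-x})\de x .
\]
The first integral is $O(\beta^{-1})$. The second term is
$O(\beta^{-1}k\,\e^{-c_0k^2/2})$, and
$k\,\e^{-c_0k^2/2}\le k^{-1}\e^{-k}\le\epsilon/\sigma$ since $k\ge\ln\sigma$ is
large. With \eqref{eq:f0} and $\beta^{-2}\le C\rho^2$, we conclude that
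\begin{equation}\label{eq:free}
\mu_0\rho-\lim_{L\to\infty}\frac{\ln Z^{(0)}}{\beta L^2}
\ge f_0(\beta,\rho)-C\epsilon g\rho^2 .
\end{equation}

Combining \eqref{eq:Z}, \eqref{eq:product}, Lemma~\ref{lem:gauss} and
\eqref{eq:free}, we obtain
\begin{align*}
f(\beta,\rho)-f_0(\beta,\rho)
&\ge(1-4\epsilon)^2\mu\rho-g(\rho^2+\rth^2)-C\epsilon g\rho^2\\
&\ge g\big(2\rho^2-(\rho-\rth)^2\big)-C\epsilon g\rho^2 .
\end{align*}
Write $\tau=4\pi\beta\rho$, so that $\bc/\beta=\tau^{-1}\ln\sigma$. If
$\nu=-\mu_0$, then $\rth=\rho$. Otherwise $\beta\nu=\tau k^{10}/\sigma$, and
$1-\e^{-\beta\nu}\le\beta\nu$ shows that
$\rth/\rho\ge\tau^{-1}\ln(\sigma/(\tau k^{10}))$. In both cases,
\begin{equation}\label{eq:final}
f(\beta,\rho)\ge f_0(\beta,\rho)+g\rho^2\left(2-
\left[1-\frac{\bc}{\beta}+\frac{\ln(\tau k^{10})}{\tau}\right]_+^2
-\frac Ck\right).
\end{equation}

\subsection{Minimizing the error terms}

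We choose $k=\lceil\ln\sigma\rceil$. If $\tau\le\frac12\ln\sigma$, then
$\tau+\ln(\tau k^{10})\le\ln\sigma$, and the positive part in \eqref{eq:final}
vanishes. If $\tau>\frac12\ln\sigma$, we use that $\tau^{-1}\ln(\tau k^{10})$
is decreasing in this range, so that
\[
0\le\frac{\ln(\tau k^{10})}{\tau}\le C\,\frac{\ln\ln\sigma}{\ln\sigma}.
\]
In either case, the expression in parentheses in \eqref{eq:final} is at least
$2-[1-\bc/\beta]_+^2-C\ln\ln\sigma/\ln\sigma$. Since
$2-[1-\bc/\beta]_+^2\ge1$, this proves \eqref{eq:main} for
$c_0\le\beta\rho\le\sigma^{2/3}$.

\subsection{Uniformity in the temperature}\label{sec:uniform}

Let $\beta>\beta_1=\sigma^{2/3}/\rho$. The entropy is nonnegative, so
$-\beta^{-1}\ln Z_N$ is nondecreasing in $\beta$. Applying \eqref{eq:main} at
$\beta_1$, and then \eqref{eq:f0bounds} at both temperatures, we get
\begin{align*}
f(\beta,\rho)\ge f(\beta_1,\rho)
&\ge f_0(\beta_1,\rho)+g\rho^2\left(1-C\,\frac{\ln\ln\sigma}{\ln\sigma}\right)\\
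&\ge f_0(\beta,\rho)+g\rho^2
\left(1-C\,\frac{\ln\ln\sigma}{\ln\sigma}-C\sigma^{-1/3}\right).
\end{align*}
On the other hand,
$2-[1-\bc/\beta]_+^2\le1+2\bc/\beta\le1+\sigma^{-2/3}\ln\sigma$. Hence
\eqref{eq:main} holds for $\beta>\beta_1$ as well, with a larger constant $C$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
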